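\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\theoremstyle{definition}
\newtheorem{Theorem}{Theorem}
\newtheorem{Cor}{Corollary}
\newtheorem{Prop}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\renewcommand{\labelenumi}{(\alph{enumi})}

\title{Stable Networks from a Single Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We give a short proof of the theorem of Sadler and Golub that
consistent and aligned linking incentives make a stable network either a
\emph{nested split graph} or a system of \emph{ordered overlapping cliques}.
The original argument constructs two orders on the players and then compares
them. We use one. When players are listed by desirability, those willing to
link with a given player form a prefix or a suffix of the list. Suffixes
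produce the first structure and prefixes produce the second. We also show that
indifference can prevent the original two orders from existing, and that the
dichotomy between the two structures holds even then.
\end{abstract}

\section{Introduction}

A friendship needs the consent of both parties. If everyone agrees about who
makes a good friend, the shape of the network should therefore depend on
whether sought-after people are more or less willing to make friends than
others are. The main theorem of \citet{SG}, henceforth SG, confirms this. When
desirable players are more willing, a stable network is a nested split graph.
When they are less willing, it consists of ordered overlapping cliques. Two
ordinal conditions, consistency and alignment, serve to exclude other
possibilities. This paper gives a simpler proof of the result, starting from
those conditions.

Most of the work in SG's proof lies in their Lemma~1. They define one relation
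for desirability and another for willingness, and argue that each is a weak
order. They then pick extreme players for the first order and show that these
are extreme for the second. Finally, they use the extreme players to show by
contradiction that the orders agree, with a parallel argument for the case in
which they are opposed.

We replace these steps with one observation. SG state alignment in terms of the
partners a player accepts. Consider instead the players who accept a given
partner. Alignment says that they form a prefix or a suffix of the desirability
order. A nontrivial prefix and a nontrivial suffix are never nested, so a nested
family of such sets contains only one kind. Table~\ref{tab:cases} shows the two
cases. There is no second order to construct, and no extremal argument.

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{lll}
\emph{Those who accept a player} & \emph{Desirable players are} & \emph{Stable network}\\
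\hline
form a \textbf{suffix} & more willing to link & nested split graph\\
form a \textbf{prefix} & less willing to link & ordered overlapping cliques\\
\hline
\end{tabular}
\caption{The two cases, with players listed from least to most desirable.}
\label{tab:cases}
\end{table}

The complete proof takes three short paragraphs in Section~\ref{sec:general}
and uses no outside result. It covers every instance of SG's theorem, including
those in which players are indifferent about links.
Section~\ref{sec:discussion} then goes beyond that theorem. Under the
definitions as SG state them, the orders to which their theorem refers need not
exist. We give a five-player example, and we prove that a stable network must
have one of the two shapes regardless. Section~\ref{sec:related} records what
we take from earlier work.

\section{Framework}

The model is that of SG. Each player $i$ in a finite set $N$ of size $n$ has a
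payoff $u_i(G,\mathbf{s})$ that depends on a simple undirected graph $G$ on $N$
and an action profile $\mathbf{s}$. We call $(G,\mathbf{s})$ an
\textbf{outcome}. Player $i$ has neighbors $G_i$ and degree $d_i=|G_i|$. At a
given outcome, let
\[
\Delta_{ij}=u_i(G+ij,\mathbf{s})-u_i(G-ij,\mathbf{s}).
\]
We say that $i$ \textbf{wants} $j$ if $\Delta_{ij}>0$ and that $i$
\textbf{accepts} $j$ if $\Delta_{ij}\geq 0$. In SG's notation,
\begin{align*}
S_j^+&=\{i\in N: i\text{ wants }j\}, & S_i^-&=\{j\in N: i\text{ wants }j\},\\
W_j^+&=\{i\in N: i\text{ accepts }j\}, & W_i^-&=\{j\in N: i\text{ accepts }j\}.
\end{align*}
Comparing these subsets of $N$ requires a value for each $\Delta_{ii}$, which SG
leave implicit. We allow any values for which the conditions below hold.

\subsection{Solution concept}

\begin{definition}
An outcome is \textbf{strictly pairwise stable} if $\mathbf{s}$ is a Nash
equilibrium given $G$ and, among distinct players,
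\begin{equation}\label{eq:stable}
\text{any two who are linked want each other, and any two who accept each other are linked.}
\end{equation}
\end{definition}

\noindent Only \eqref{eq:stable} will matter.

\subsection{Ordinal conditions}

A family of sets is a \textbf{chain} if any two of its members are comparable
under inclusion.

\begin{definition}
Linking incentives are \textbf{consistent} if the sets $S_i^+$ form a chain at
every outcome. They are \textbf{aligned} if, at every outcome,
$S_i^+\subseteq S_j^+\subseteq S_k^+$ implies
\[
W_i^-\cap W_k^-\;\subseteq\; W_j^-\;\subseteq\; W_i^-\cup W_k^-
\qquad\text{and}\qquad
S_i^-\cap S_k^-\;\subseteq\; S_j^-.
\]
\end{definition}

\noindent Consistency says precisely that we can number the players so that
\begin{equation}\label{eq:number}
S_1^+\subseteq S_2^+\subseteq\cdots\subseteq S_n^+.
\end{equation}
Anyone who wants a player then wants every higher-numbered player. We write
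$[i,k]$ for $\{i,\ldots,k\}$. A \textbf{prefix} is a set $[1,k]$ and a
\textbf{suffix} is a set $[i,n]$; the empty set counts as both.

\section{The structure of stable graphs}

Which networks are compatible with these conditions? Two classes appear.

\begin{definition}
We call $G$ a \textbf{nested split graph} if $G_i\subseteq G_j\cup\{j\}$
whenever $d_i\leq d_j$. It consists of \textbf{ordered overlapping cliques} with
respect to a numbering if each $G_i\cup\{i\}$ is an interval $[l_i,r_i]$, with
$l_i$ and $r_i$ weakly increasing in $i$.
\end{definition}

\subsection{General characterization}\label{sec:general}

SG phrase their result using two weak orders: an \emph{in-order}, along which
$S_i^+$ and $W_i^+$ grow, and an \emph{out-order}, along which $S_i^-$ and
$W_i^-$ grow. Their Lemma~1 asserts that such orders exist and are identical or
opposed. Their Theorem~1 states that, at a strictly pairwise stable outcome,
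identical orders give a nested split graph with degrees (weakly) increasing
along the orders, and opposed orders give ordered overlapping cliques with
respect to either order. Parts (a) and (b) below contain that theorem, and part
(c) takes over the role of the lemma.

\begin{Theorem}\label{thm:main}
Let linking incentives be consistent and aligned, let $(G,\mathbf{s})$ be
strictly pairwise stable, and take any numbering that satisfies
\eqref{eq:number}.
\begin{enumerate}
\item If $W_1^-\subseteq\cdots\subseteq W_n^-$, then $G$ is a nested split
graph and $d_1\leq\cdots\leq d_n$.
\item If $W_1^-\supseteq\cdots\supseteq W_n^-$, then $G$ consists of ordered
overlapping cliques with respect to both the numbering and its reverse.
\item One of these two cases occurs if and only if the sets $W_\ell^+$ form a
chain. In particular, one occurs whenever an in-order exists.
\end{enumerate}
\end{Theorem}

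\begin{proof}
We start with (c). Fix $\ell$, and ask players $1,\ldots,n$ in turn whether they
accept $\ell$. By alignment, anyone between two players with the same answer
gives that answer too. The answer thus changes at most once, so $W_\ell^+$ is a
prefix or a suffix. Apart from $\emptyset$ and $N$, which are both, no prefix is
comparable with a suffix. Hence the sets $W_\ell^+$ form a chain exactly when
all are suffixes or all are prefixes. Since $i\in W_\ell^+$ means
$\ell\in W_i^-$, these alternatives are the hypotheses of (a) and (b).

For (a), note that \eqref{eq:stable} gives
$G_i=(S_i^+\cap W_i^-)\setminus\{i\}$. Both $S_i^+$ and $W_i^-$ grow with $i$,
so $G_i\setminus\{j\}\subseteq G_j\setminus\{i\}$ for $i<j$. The sizes of the
two sides differ by $d_j-d_i$. Hence $d_i\leq d_j$, and the sides coincide if
$d_i=d_j$. So $G$ is a nested split graph.

For (b), let $ik\in G$ with $i<k$, and let $p,q\in[i,k]$. Player $k$ wants $i$,
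so $k$ wants $q$, so $p$ accepts $q$. By \eqref{eq:stable},
\begin{equation}\label{eq:clique}
[i,k]\text{ is a clique whenever } ik\in G \text{ and } i<k.
\end{equation}
Each $G_i\cup\{i\}$ is therefore an interval $[l_i,r_i]$. If $i<j$, then either
$r_i\leq j$ or $j$ lies in the clique $[i,r_i]$, and in both cases
$r_i\leq r_j$. Reversing the numbering preserves \eqref{eq:clique}, which takes
care of the left endpoints and of the reversed order.
\end{proof}

To obtain SG's wording, number the players along their in-order, breaking ties
in any way. Then \eqref{eq:number} holds. An identical out-order gives the
hypothesis of (a), and an opposed one gives the hypothesis of (b).

\begin{remark}\label{rem:generic}
If no $\Delta_{ij}$ is zero, wanting and accepting are the same, and the chain
condition in (c) is consistency itself. The numbering is then an in-order, and
either it or its reverse is an out-order. Since the proof of (c) does not use
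stability, it establishes all of SG's Lemma~1 at such outcomes.
\end{remark}

\begin{remark}
Parts (a) and (b) do not depend on the values $\Delta_{ii}$. These enter only in
(b), when $q=k$, and that case can be argued separately. Player $i$ wants $k$
because they are linked. For $i<p<k$, the other cases give $ip\in G$, so $p$
wants $i$ and hence wants $k$.
\end{remark}

\subsection{Separable network games}

SG's applications have real actions and payoffs
$u_i(G,\mathbf{s})=v_i(\mathbf{s})+\sum_{j\in G_i}g(s_i,s_j)$. Here we take
$\Delta_{ij}=g(s_i,s_j)$ for all $i$ and $j$. The game has \textbf{action--link
complements} (\textbf{substitutes}) if the sign of $g$, valued in $\{-1,0,1\}$,
weakly increases (decreases) in the first argument. It has \textbf{positive}
(\textbf{negative}) \textbf{spillovers} if the sign weakly increases (decreases)
in the second argument. SG's Corollary~1 now follows without any need to verify
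alignment.

\begin{Cor}
Let $(G,\mathbf{s})$ be strictly pairwise stable in such a game. Complements
with positive spillovers make $G$ a nested split graph in which degree weakly
increases with action. Substitutes with negative spillovers make it one in which
degree weakly decreases with action. The two remaining combinations give ordered
overlapping cliques in the order of actions.
\end{Cor}

\begin{proof}
Number the players by increasing action if spillovers are positive and by
decreasing action if they are negative, so that \eqref{eq:number} holds. The
sets $W_i^-$ grow with $i$ in the first two combinations and shrink in the other
two. The proofs of (a) and (b) use only these facts and \eqref{eq:stable}.
\end{proof}

\section{Discussion}\label{sec:discussion}

\paragraph{Must an in-order exist?}
SG define consistency through strict incentives, but their proof of Lemma~1
applies it to weak incentives. One could resolve this by replacing $S^+$ with
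$W^+$ in both ordinal conditions and in \eqref{eq:number}. Our proof then goes
through with the same replacement and with ``accepts'' in place of ``wants,''
and the chain condition in (c) always holds.

Under the definitions as stated, however, the lemma can fail. Give each of five
players a single action and the payoff $\sum_{j\in G_i}\Delta_{ij}$, where
\[
(\Delta_{ij})=
\left(\begin{array}{rrrrr}
-1& 0&-1&-1& 1\\
-1& 0&-1& 1& 1\\
-1& 0&-1& 1& 1\\
-1& 1& 1& 1& 1\\
-1&-1& 1& 1& 1
\end{array}\right).
\]
At every outcome, the sets $S_1^+,\ldots,S_5^+$ are $\emptyset$, $\{4\}$,
$[4,5]$, $[2,5]$, and $[1,5]$. So incentives are consistent, and only the given
numbering satisfies \eqref{eq:number}. The sets $W_j^+$ are the same, except
that $W_2^+=[1,4]$. Each $W_j^+$ is a prefix or a suffix and each $S_j^+$ is an
interval, so incentives are aligned. But $W_2^+$ and $W_3^+$ are incomparable,
so there is no in-order.

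The failure affects the conclusions about order. The graph $\{24,34,35,45\}$ is
strictly pairwise stable. Its degrees $(0,1,2,3,2)$ are not monotone, and
$G_2\cup\{2\}=\{2,4\}$ is not an interval. Thus the conclusions of (a) and (b)
both fail.

\paragraph{Can a third shape appear?}
The graph in the example is still a nested split graph, although its
best-connected player is not the most desirable one. The next result shows that
this is no accident. It does not assume that an in-order exists.

\begin{Prop}\label{prop:always}
If linking incentives are consistent and aligned and $(G,\mathbf{s})$ is
strictly pairwise stable, then $G$ is a nested split graph or consists of
ordered overlapping cliques with respect to any numbering satisfying
\eqref{eq:number}.
\end{Prop}

\noindent The proof is in Appendix~\ref{app:proof}.

\section{Related work}\label{sec:related}

\paragraph{Network formation.}
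The model, the ordinal conditions, and the characterization are due to SG, and
theirs is the only earlier proof we know. Our proof of (a) is their argument
written as an intersection of sets. They also prove (b) by way of
\eqref{eq:clique}, which they reach through four separate deductions about a
triple of players. Our simplifications are the prefix--suffix argument, which
replaces their lemma, and the one-line derivation of \eqref{eq:clique}. We have
not seen the example or Proposition~\ref{prop:always} elsewhere. SG discuss
earlier appearances of the two structures in economics, including \citet{KTZ}
and \citet{JG}.

\paragraph{Orders and graph classes.}
Consistency says that wanting is a Ferrers relation \citep{Riguet}. Such a
relation ranks its elements in two ways, and \citet{MB} study the classes in
which the rankings coincide up to reversal. Nested split graphs are the
threshold graphs \citep{MP}, and the last paragraph of our appendix reproves a
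standard description of them. Ordered overlapping cliques are the indifference
graphs of \citet{Roberts}. Property \eqref{eq:clique} is the ordering by which
\citet{LO} characterize these graphs, and \eqref{eq:half} below is the
corresponding ordering for interval graphs \citep{Olariu}.

\paragraph{Social choice.}
Alignment resembles the intermediate preferences of \citet{Grandmont} and the
order restriction of \citet{Rothstein}. That such a condition places the
supporters of any given proposal at one end of a line is a familiar idea in that
literature. We apply it to the proposal of linking with player $\ell$.

\section{Final remarks}

The two shapes of stable networks correspond to the two ends of the desirability
order. Alignment places each player's willing partners at one end, and nesting
makes it the same end for everyone. None of our proofs uses the part of
alignment that concerns the sets $S_i^-$, and none uses either ordinal condition
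away from the outcome under study. Both requirements can therefore be dropped.

\appendix

\section{Omitted proof}\label{app:proof}

\paragraph{Proof of Proposition~\ref{prop:always}}
Fix a numbering that satisfies \eqref{eq:number}. As in the proof of
Theorem~\ref{thm:main}(c), each $W_\ell^+$ is a prefix or a suffix. We first
observe that
\begin{equation}\label{eq:half}
i<j<k\ \text{ and }\ ik\in G\quad\Longrightarrow\quad jk\in G.
\end{equation}
Indeed, $k\in S_i^+\subseteq S_j^+\subseteq S_k^+$. So $k$ wants $j$, and the
interval $W_k^+$ contains both $i$ and $k$, hence also $j$.

Call a triple $a<b<c$ a \emph{gap} if $ac\in G$ and $ab\notin G$. If $ik\in G$
with $i<k$ and no gap begins at $i$, then $i$ is linked to everyone in
$[i+1,k]$, so $[i,k]$ is a clique by \eqref{eq:half}. If there are no gaps at
all, we therefore have \eqref{eq:clique}, which gives ordered overlapping
cliques as before.

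We claim that for any gap $(a,b,c)$,
\begin{equation}\label{eq:gap}
\text{no link has one end in } [1,a] \text{ and the other in } [1,b],
\quad\text{and}\quad bn\in G.
\end{equation}
Since $ab\notin G$, we can write $\{a,b\}=\{x,y\}$ where $x$ does not accept
$y$. Both are linked to $c$, by \eqref{eq:half}. Thus $W_y^+$ contains $c$ but
not $x<c$, so it is a suffix that contains $n$ and misses $[1,x]$. By
\eqref{eq:number}, nobody in $[1,x]$ wants anybody in $[1,y]$, which is the first
assertion. Moreover, $y$ wants $c$ and hence $n$, while $n$ accepts $y$. So
$yn\in G$, and if $y=a$ then \eqref{eq:half} gives $bn\in G$.

Now take a gap $(a,b,c)$ with $a$ as large as possible. By \eqref{eq:gap}, the
set $[1,a]$ contains no link and $(a,a+1,c)$ is also a gap. Applying
\eqref{eq:gap} to this gap shows that $a+1$ is linked to $n$. No gap begins at
$a+1$, so $[a+1,n]$ is a clique.

It remains to compare $G_i\setminus\{j\}$ with $G_j\setminus\{i\}$ for $i<j$. If
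$j\leq a$, every neighbor of $i$ exceeds $j$, so the first set is contained in
the second by \eqref{eq:half}. If $i\leq a<j$, the same inclusion holds because
$G_i$ lies in the clique. If $a<i$, the two sets agree on the clique, and by
\eqref{eq:half} each meets $[1,a]$ in a suffix of $[1,a]$. The two sets are thus
always comparable. Their sizes differ by $d_j-d_i$, so the inclusion follows the
order of the degrees, and $G$ is a nested split graph. \hfill\qedsymbol

\end{document}
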